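\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Stability thresholds for the polarisation of bright polariton solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spin properties of bright dissipative polariton solitons from the one-dimensional exciton-photon equations with pump, losses and TE-TM splitting. Existence and nonlinear stability are proved for small detuning and weak losses. Linearly polarised solitons, previously found to be destroyed by the attraction between opposite spins, are stabilised by the splitting in two regimes, whose boundaries we obtain in closed form. A weaker splitting binds their $\sigma^+$ and $\sigma^-$ components into a stable molecule. Stable molecules with equal spin populations exist even under a purely circular pump. Circularly polarised solitons tolerate a splitting arbitrarily larger than the linewidth, and we find the range of pump polarisations in which both helicities are stable.
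\end{abstract}

\maketitle

\emph{Introduction.---} Bright solitons form in a strongly coupled microcavity when repulsive interactions balance the negative effective mass of the lower polariton branch. Solitons sustained by a continuous pump have been predicted \cite{egorov} and observed \cite{sich12}, and arrays \cite{chana}, molecules \cite{molecules} and logic gates \cite{gates} have been studied since.

Their spin properties were established by Sich \emph{et al.}\ \cite{sich}, who observed robust $\sigma^\pm$ solitons under circular and linear pumps. In a numerical stability analysis without TE-TM splitting, they found linearly polarised solitons to be unstable when opposite spins attract and stable when they repel. Later work addressed the quenching of the splitting \cite{gates}, spin domains in conservative solitons \cite{domains} and polarisation symmetry breaking in Kerr resonators \cite{xu}. Exact polariton solitons are known for lossless models \cite{lossless}. With pump and loss, the closest rigorous results are those of Bengel \cite{bengel} and of Bengel and de Rijk \cite{bdr} for the scalar Lugiato-Lefever equation, which contains neither spin nor the polariton dispersion.

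Here we prove existence and stability in the four-field model of Ref.~\cite{sich}, with the splitting retained. Let $\delta$ be the pump detuning, $\Gamma$ the polariton decay rate and $V$ the relative strength of the inter-spin attraction. Let a pump of power $P$ drive the TE or the TM mode, and let this mode lie $\Delta$ above the other. For small $V$ and $\Delta/\delta$ we find that the linearly polarised soliton is stable inside the window
\begin{equation}
\tfrac{16}{5}\,V\delta<\Delta<\Gamma\sqrt{P/(2P_0)-1}
\label{window}
\end{equation}
and unstable outside it. Here $P_0$ is the threshold power of a circular soliton. Below the window the soliton gives way to a $\sigma^+\sigma^-$ molecule. At large splitting there is a second stability domain, which exists for every $0<V<1$. Without splitting, inter-spin repulsion stabilises the soliton only while it is weaker than the like-spin repulsion. Finally, the splitting allows a $\sigma^+$ soliton to feed an unpumped $\sigma^-$ partner.

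\emph{Model.---} As in the soliton calculation of Ref.~\cite{sich}, the exciton and photon amplitudes depend on one coordinate:
\begin{align}
&\partial_t\psi_\pm+(\gamma_e-i\delta_e)\psi_\pm+i\mathcal N_\pm(\psi)=i\Omega_RE_\pm,\label{ex}\\
&\partial_tE_\pm-i\partial_x^2(E_\pm+\beta E_\mp)+(\gamma_p-i\delta_p)E_\pm\nonumber\\
&\hspace{25mm}=i\Omega_R\psi_\pm+\mathcal E_\pm e^{ik_px}.\label{ph}
\end{align}
Here $\mathcal N_\pm(\psi)=(|\psi_\pm|^2-V|\psi_\mp|^2)\psi_\pm$, the rates $\gamma_{e,p}$ are positive, $\beta$ describes the TE-TM splitting, and $P=|\mathcal E_+|^2+|\mathcal E_-|^2$.

At $\beta=0$ the polariton branches $\omega_{L,U}(k)$ are the eigenvalues of
\[
H(k)=\begin{pmatrix}k^2+\delta_0&-\Omega_R\\-\Omega_R&0\end{pmatrix},\qquad\delta_0=\delta_e-\delta_p.
\]
With $k^2+\delta_0=2\Omega_R\sinh y$, the inequality $\omega_L''<0$ becomes $3e^y-6e^{-y}-e^{-3y}>4\delta_0/\Omega_R$, so there is one inflection point at $k>0$. We fix $k_p$ beyond it. Let $\mathbf e=(C,X)$ be the unit eigenvector of the lower branch at $k_p$. Let $a=-\omega_L''(k_p)/2$, and let $\ell(k)$ be the tangent to $\omega_L$ at $k_p$, with slope $v_0=2C^2k_p$.

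The function $\omega_L-\ell$ has two critical points, both nondegenerate: $k_p$, with value $0$, and $k_1$, with value $g_1<0$. The function $\omega_U-\ell$ has positive second derivative and a minimum $g_2$ at some $k_2$. We have $g_2>0$, since $\omega_U\ge\mathbf e^TH\mathbf e=\ell+C^2(k-k_p)^2$ with strict inequality at $k_p$. We assume that $g_1+g_2\neq0$. This excludes only isolated pump angles, because $g_1+g_2$ is analytic in $k_p$ and positive near the inflection point.

The detuning, decay rate and splitting are
\begin{gather*}
\delta=\varepsilon^2=\delta_e-\omega_L(k_p)>0,\\
\Gamma=C^2\gamma_p+X^2\gamma_e,\qquad\Delta=2\beta C^2k_p^2.
\end{gather*}
We put $\gamma=\Gamma/\delta$, $\kappa=\Delta/(2\delta)$, $f_\pm=CX^2\mathcal E_\pm/\varepsilon^3$, and
\begin{gather*}
\tau=\varepsilon^2t,\qquad\xi=\varepsilon(x-v_0t)/\sqrt a-c\tau,\\
(E,\psi)=\varepsilon X^{-2}e^{ik_px}w(\xi,\tau),
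\end{gather*}
where $c$ is an unknown velocity. Equations (\ref{ex}, \ref{ph}) become, without approximation,
\begin{equation}
\partial_\tau w=-(ih+G)w+\big(f/C,\,-iX^{-4}\mathcal N(w_\psi)\big).
\label{full}
\end{equation}
Here $G=\mathrm{diag}(\gamma_p,\gamma_e)/\delta$, and $h$ is a Hermitian matrix function of $p=-i\partial_\xi$. Its four eigenvalues are
\[
\nu(p)=\varepsilon^{-2}\big[\omega_{L,U}(k\sqrt{1\pm\beta})-\ell(k)\big]-1-cp,
\]
with $k=k_p+\varepsilon p/\sqrt a$. As $\varepsilon\to0$ at fixed $G,\kappa,f,V$, the usual formal projection $w=\mathbf eu$ \cite{egorov} gives
\begin{align}
\partial_\tau u_\pm={}&i\big[-u_\pm''+u_\pm-\mathcal N_\pm(u)-\kappa u_\mp\big]\nonumber\\
&+cu_\pm'-\gamma u_\pm+f_\pm.\label{env}
\end{align}

A soliton is a nonconstant stationary solution which differs from a constant background by an $H^2$ function. We call it \emph{stable} if every solution starting close to it in $H^1$ converges exponentially to one of its translates. We call it \emph{unstable} if its linearisation has an eigenvalue with positive real part.

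We take $\gamma$ and $f$, and where stated also $\kappa$ and $V$, to be fixed multiples of a small number $\eta$, with $\gamma_p/\gamma_e$ fixed. Each polarisation result below holds for Eqs.~(\ref{ex}, \ref{ph}) for all sufficiently small $\eta$ and all $\varepsilon<\varepsilon_0(\eta)$. Cases of equality in the thresholds are excluded. Two propositions reduce the problem to a finite matrix.

\emph{From the envelope to the exciton-photon equations.---} The limit $\varepsilon\to0$ is singular. The tangent $\ell$ crosses the lower branch again, so the soliton is resonant with Cherenkov radiation. The waves at $k_1$ and $k_2$ also travel with the soliton and could destabilise it. Both effects are absent from Eq.~(\ref{env}).

\textbf{Proposition 1.} \emph{Let $u$ be a soliton of Eq.~(\ref{env}) with velocity $c_0$. Suppose that its zero eigenvalue is algebraically simple and that}
\begin{equation}
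(1+|V|)\max_\pm|u_\pm(\infty)|^2<X^2\min(\gamma_p,\gamma_e)/\delta.
\label{weak}
\end{equation}
\emph{Then for small $\varepsilon$ Eq.~(\ref{full}) has a soliton $w$, with $w\to\mathbf eu$ uniformly and $c\to c_0$. It is stable if all other eigenvalues of $u$ have negative real parts, and unstable if one has positive real part.}

\emph{Proof.} (i) We first estimate
\[
J(\omega)=\sum_\nu\int\frac{dp}{1+(\nu(p)-\omega)^2}
\]
for bounded $c$. Each $\nu$ has at most three intervals of monotonicity. At distances greater than $p_*$ from its critical points, $|\nu'|\ge\mathrm{const}\cdot\min(p_*,1/\varepsilon)$. For small $\varepsilon$ this region, which includes the Cherenkov resonance, contributes $O(1/p_*)$ for every $\omega$.

Within $p_*$ of the critical points near $k_{1,2}$ we have $\varepsilon^2\nu\to g_{1,2}$. Near $k_p$ the lower branches obey $\nu\to-1-p^2-cp\pm\kappa$. Since $g_1$, $g_2$ and $g_1+g_2$ are nonzero, two facts follow:

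(a) the contribution of $|p|>p_*$ to $J(0)$ is $O(1/p_*)+o(1)$ as $\varepsilon\to0$;

(b) $\min[J(\omega),J(-\omega)]$ is arbitrarily small once $|\omega|$ and $1/\varepsilon$ both exceed a large enough constant.

(ii) We write perturbations as pairs $Z=(Z_1,Z_2)$, representing a field and its conjugate. The interaction terms which do not mix $Z_1$ and $Z_2$ are anti-Hermitian. On the background, Eq.~(\ref{weak}) makes the mixing terms smaller than the damping. After multiplying the upper-branch equations by $\varepsilon^2$, the implicit function theorem therefore gives a constant solution $w_\infty\to\mathbf eu(\infty)$. The linearisation $A$ about it obeys $\re(Z,AZ)\le-2g\|Z\|^2$, with $g>0$ independent of $\varepsilon$. Unmarked norms are those of $L^2$.

For $\re\lambda\ge-g$, the resolvent $R_\varepsilon=(\lambda-A)^{-1}$ thus has a symbol $r_\varepsilon(p)$ bounded by $1/g$. At fixed $p$ the upper eigenvalues of $h$ diverge. Block inversion gives $r_\varepsilon\to r_0=\mathbf e\,r_{\rm env}\mathbf e^T$, where $r_{\rm env}$ is the corresponding symbol for Eq.~(\ref{env}).

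By the resolvent identity, $|r_\varepsilon(p)|^2$ is at most a constant times $\sum_{\nu,\pm}[1+\nu(\pm p)^2]^{-1}$. Hence (a) gives $\|r_\varepsilon-r_0\|\to0$, locally uniformly in $\lambda$ and $c$. It follows that $R_\varepsilon\to R_0$ strongly on $L^2$, and in norm from $L^2$ to $L^\infty$. For any matrix function $Q(\xi)\in L^2$, the operators $QR_\varepsilon$ and $R_\varepsilon Q$ converge in Hilbert-Schmidt norm.

(iii) Put $w=w_\infty+\tilde w$, and let $\mathcal Q(\tilde w)$ collect the quadratic and cubic terms of Eq.~(\ref{full}). For $c$ near $c_0$ and $\lambda=0$ we solve
\[
\tilde w=R_\varepsilon\big[\mathcal Q(\tilde w)+(\alpha-c+c_0)\mathbf eu'\big],\qquad\tilde w\perp\mathbf eu',
\]
for $\tilde w\in L^2\cap L^\infty$ and a real number $\alpha$. At $\varepsilon=0$ a solution for every $c$ is $\tilde w=\mathbf e[u-u(\infty)]$, $\alpha=0$.

At $c=c_0$ the derivative of this system is Fredholm of index zero. It is injective because the zero eigenvalue is algebraically simple. By (ii), the system and its derivative are continuous at $\varepsilon=0$, the latter in operator norm. The implicit function theorem gives a solution with $\alpha_\varepsilon(c)$ continuous in $c$ and tending uniformly to zero. The equation $\alpha_\varepsilon(c)=c-c_0$ then has a root by the intermediate value theorem. This yields the soliton, which is smooth because $R_\varepsilon$ gains one derivative.

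(iv) The linearisation about the soliton is $\mathcal L=A+Q_\varepsilon(\xi)$, where $Q_\varepsilon$ converges in $L^2\cap L^\infty$. Its resolvent is uniformly bounded for large $\re\lambda$. In the remaining strip with $\re\lambda\ge-g$, let $(\lambda-\mathcal L)Z=Y$ and $\omega=\mathrm{Im}\,\lambda$. The Cauchy-Schwarz inequality in $p$ gives
\[
\|Z_{1,2}\|_\infty\le\mathrm{const}\cdot J(\mp\omega)^{1/2}(\|Z\|+\|Y\|).
\]
Only the mixing part of $Q_\varepsilon$ contributes to $\re(Z,Y)$, so
\[
g\|Z\|\le\|Y\|+\mathrm{const}\cdot\min(\|Z_1\|_\infty,\|Z_2\|_\infty).
\]
By (b), $\|Z\|\le\mathrm{const}\cdot\|Y\|$ for $|\omega|>\omega_*$, with $\omega_*$ independent of $\varepsilon$. As $Q_\varepsilon R_\varepsilon$ is compact, the resolvent exists and is bounded there.

In the remaining rectangle, the eigenvalues are the zeros of the regularised determinant $\det_2(1-Q_\varepsilon R_\varepsilon)$, counted with algebraic multiplicity \cite{det}. By (ii) this determinant converges to that of Eq.~(\ref{env}), and Hurwitz's theorem gives convergence of the eigenvalues. This proves the claim of instability.

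In the stable case only one simple eigenvalue lies to the right of some line $\re\lambda=-g'<0$. Translation invariance fixes it at zero. Differentiating $(\lambda-\mathcal L)Z=Y$ extends the resolvent bound to $H^1$. By the Gearhart-Pr\"uss theorem, the linear evolution decays exponentially on the spectral complement of the translation mode. Such decay, with a nonlinearity that is smooth on $H^1$, implies exponential convergence to a translate \cite{kp}. $\square$

\emph{Stability criterion at weak loss.---} We now use the real product $\langle u,v\rangle=\re\sum_\pm\int\bar u_\pm v_\pm d\xi$. Stationary solutions of Eq.~(\ref{env}) obey $\mathcal H'(u)-icu'+i\gamma u=0$, where
\begin{align*}
\mathcal H=\int\Big[&\tfrac12\sum_\pm\big(|u_\pm'|^2+|u_\pm|^2-\tfrac12|u_\pm|^4\big)\\
&+\tfrac V2|u_+u_-|^2-\kappa\re\bar u_+u_-\Big]d\xi-\langle if,u\rangle.
\end{align*}
Write $\mathcal H=\mathcal H_0+\mathcal H_1$, where $\mathcal H_1$ contains the terms proportional to $\eta$. Take a real, even, exponentially decaying critical point of $\mathcal H_0$. Let $\phi(s)$ be its orbit under those phase rotations and shifts of the two components which preserve $\mathcal H_0$. The orbit has coordinates $s_1,\dots,s_n$, and $\theta_\pm$ denote the phases of the components.

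Assume that the kernel of $L_0=\mathcal H_0''(\phi)$ is spanned by the $\partial_j\phi$. Since $\langle i\partial_j\phi,\partial_l\phi\rangle=0$, we can solve $L_0\chi_j=-i\partial_j\phi$. We define a mass matrix, assumed invertible, and a potential:
\begin{align}
M_{jl}&=\langle L_0\chi_j,\chi_l\rangle,\nonumber\\
W(s)&=\mathcal H_1(\phi(s))+\gamma\sum_\pm\theta_\pm\|\phi_\pm\|^2.\label{MW}
\end{align}
The next statement adapts the eigenvalue counting of Ref.~\cite{kks} and the scalar argument of Ref.~\cite{bengel}.

\textbf{Proposition 2.} \emph{Let $s$ be a critical point of $W$ whose Hessian $K$ has only the common shift in its kernel. Then Eqs.~(\ref{ex}, \ref{ph}) have a soliton with envelope close to $\phi(s)$. Let $z_1,\dots,z_{n-1}$ be the nonzero eigenvalues of $-M^{-1}K$. The soliton is unstable if some $z_j$ is not a negative real number. It is stable if the $z_j$ are negative and distinct, and $L_0$ and $M$ have equally many negative eigenvalues. Eigenvalues in different symmetry classes need not be distinct.}

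\emph{Proof.} At $\eta=0$ the orbit continues to small $c$: one changes the unit detuning to $1-c^2/4$ and multiplies by $e^{-ic\xi/2}$. We subtract the $O(\eta)$ background and solve the equation transverse to this orbit by the implicit function theorem. Because $L_0\partial_j\phi=0$, the corrections drop out of the remaining equations at first order. These read $\partial_jW/\eta=O(|c|+\eta)$. The one along the common shift is, more precisely, $c\gamma\|\phi\|^2/\eta=O(c^2+\eta)$.

The Jacobian in $c$ and in $s$, taken modulo the common shift, is block triangular and invertible. We obtain a locally unique soliton $u=\phi+u_1+O(\eta^2)$ of Eq.~(\ref{env}), with $c=O(\eta)$. By uniqueness it inherits the symmetries of the critical point. The same equations show that only critical points of $W$ can be continued in this way. Condition (\ref{weak}) holds, its two sides being of orders $\eta^2$ and $\eta$.

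The linearisation is $iL-\gamma$, where $L=\mathcal H''(u)-ic\partial_\xi=L_0+L_1+O(\eta^2)$ is self-adjoint. Its eigenvalues are $\lambda=\sigma-\gamma$, and the set of $\sigma$ is symmetric about both axes. To first order, $L_0u_1=-\mathcal H_1'+ic\phi'-i\gamma\phi$. Differentiating $L_0\partial_j\phi=0$ gives $\mathcal H_0'''(\partial_j\phi,\partial_l\phi,\cdot)=-L_0\partial_j\partial_l\phi$. Therefore
\begin{align*}
\langle\partial_j\phi,L_1\partial_l\phi\rangle={}&\langle\partial_j\phi,(\mathcal H_1''-ic\partial_\xi)\partial_l\phi\rangle\\
&+\langle\mathcal H_1'-ic\phi'+i\gamma\phi,\partial_j\partial_l\phi\rangle=K_{jl}.
\end{align*}
The terms in $c$ and $\gamma$ vanish because the momentum and $\langle i\phi,\partial_j\phi\rangle$ are constant on the orbit.

Since $M$ is invertible, the generalised kernel of $iL_0$ has the basis $(\partial_j\phi,\chi_j)$. On its continuation, $iL$ has the matrix
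\[
\begin{pmatrix}O(\eta)&1+O(\eta)\\-M^{-1}K+O(\eta^2)&O(\eta)\end{pmatrix}.
\]
Rescaling the second block by $\sqrt\eta$ shows that $2n-2$ eigenvalues obey $\sigma^2=z_j+o(\eta)$. The zero eigenvalue of $M^{-1}K$ is simple, because the common shift has $\chi=-i\xi\phi/2$ and mass $\|\phi\|^2/4\ne0$. The last pair is exactly $\sigma=\pm\gamma$, since $iLu'=\gamma u'$. Thus $\lambda=0$ is simple.

If $z_j$ is not negative, there is an eigenvalue with $\re\sigma\sim\sqrt\eta\gg\gamma$. If $z_j$ is negative and simple in its symmetry class, the reflection $\sigma\to-\bar\sigma$ forces $\re\sigma=0$.

The generalised kernel and its spectral complement are $L_0$-orthogonal. If $M$ accounts for all negative directions of $L_0$, then $L_0$ is coercive on the complement. The same holds for $L$ on the continued complement at small $\eta$. An eigenvector $Z$ there satisfies $(Z,LZ)\re\sigma=0$, so $\re\lambda=-\gamma$. Proposition 1 completes the proof. $\square$

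\emph{Circularly polarised solitons.---} We shall repeatedly use the P\"oschl-Teller spectrum: the operator $-\partial_\xi^2-\mu(\mu+1)\sech^2\xi$ has bound states of energy $-(\mu-j)^2$ and parity $(-1)^j$, for integers $0\le j<\mu$.

Fix $V>-1$ and start from $\kappa=0$, $\phi=(\sqrt2\sech\xi,0)$. On the empty component, $L_0=-\partial_\xi^2+1+2V\sech^2\xi$ is positive definite. On the occupied component, real and imaginary perturbations have $\mu=2$ and $\mu=1$. So $L_0$ has one negative eigenvalue, and its kernel consists of the phase and shift modes. At detuning $\zeta$ one has $\|\phi\|^2=4\sqrt\zeta$, and the phase mode has $\chi=-\partial_\zeta\phi$. Hence $M=\mathrm{diag}(-1,1)$.

As $L_0$ is invertible on real even functions, the profile and these properties persist for $|\kappa|<\kappa_0(V)$, with $\phi_-=O(\kappa)$. Equation (\ref{MW}) becomes
\[
W=\gamma\|\phi\|^2\theta-|S|\sin(\theta-\arg S),\quad S=\sum_\pm f_\pm\!\int\!\phi_\pm d\xi.
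\]
For $|S|>\gamma\|\phi\|^2$ there are two critical points, and the one with $W''<0$ is stable. This holds for any pump polarisation. In the limit of weak loss, the soliton has circular polarisation degree (CPD) $\rho_c=1-O(\kappa^2)$.

The bound $\kappa_0$ does not depend on $\gamma$. The TE-TM synchronisation reported in Ref.~\cite{sich} therefore survives at arbitrarily large $\Delta/\Gamma$. As $\kappa\to0$, the threshold takes the known scalar form $\sqrt2\pi|f_+|>4\gamma$ \cite{bs,bengel}, that is,
\begin{equation}
|\mathcal E_+|^2>P_0=\frac{8\,\delta\,\Gamma^2}{\pi^2C^2X^4}.
\label{P0}
\end{equation}

\emph{Pump linearly polarised. Finite inter-spin interaction.---} Let $f_+=f_->0$, $V<1$ and $|\kappa|<1$. Pumping the orthogonal linear mode is equivalent to reversing $\kappa$. Fields with equal components form an invariant subspace, to which both propositions apply unchanged. In it the conservative profile is
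\[
\phi_0=\sqrt{2(1-\kappa)/(1-V)}\,\sech(\sqrt{1-\kappa}\,\xi).
\]
The preceding calculation gives two solitons for $P>2P_0(1-\kappa)/(1-V)$. One is unstable already within the subspace. We call the other the linear soliton.

Consider perturbations of opposite sign in the two components. After rescaling, $L_0$ acts on their real and imaginary parts as
\begin{gather*}
L_r=-\partial_\xi^2+q-D\sech^2\xi,\qquad D=\frac{2(3+V)}{1-V},\\
L_i=-\partial_\xi^2+q-2\sech^2\xi,\qquad q=\frac{1+\kappa}{1-\kappa}.
\end{gather*}

For $0<V<1$ we have $D=\mu(\mu+1)$ with $\mu>2$. If $q>\mu^2$, both operators are positive definite and Proposition 2 gives stability. If $1<q<\mu^2$, then $L_i$ is positive definite and $L_r$ has a negative eigenvalue. If $q\le1$, the same is true on odd functions, since $q<(\mu-1)^2$. In these two cases $L_i^{1/2}L_rL_i^{1/2}$ has an isolated eigenvalue $-\sigma^2<0$. The growth rate $\sigma$ persists for small $\eta$ and $\varepsilon$.

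Thus, for any fixed attraction $0<V<1$ and fixed $|\kappa|<1$, the linear soliton is stable if
\begin{equation}
\frac{\Delta}{2\delta}>\frac{\mu^2-1}{\mu^2+1},\qquad\mu=\frac12\sqrt{\frac{25+7V}{1-V}}-\frac12,
\label{large}
\end{equation}
and unstable if the inequality is reversed. For $V=0.05$ the stable range is approximately $1.25<\Delta/\delta<2$. The boundary (\ref{large}) coincides with the symmetry-breaking point of conservative coupled solitons \cite{wright,sm}. The case $\Delta=0$ is the instability found numerically in Ref.~\cite{sich}.

Now let $V<0$ and $\kappa=0$. The relative phase becomes a third coordinate of the orbit, in a symmetry class of its own. Its entry in $K$ is negative, like that of the common phase, and its mass is $2\langle L_r^{-1}\phi_0,\phi_0\rangle$.

For $-1<V<0$ we have $2<D<6$, so $L_r$ is invertible with one negative eigenvalue. The mass increases with $D$, its derivative being $2\|\sech\xi\,L_r^{-1}\phi_0\|^2$. At $D=6$ it equals the negative mass of the common phase. It is therefore negative throughout, and the soliton is stable.

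For $V<-1$ we have $L_r>0$. The mass is then positive, and the soliton is unstable. Stabilisation by repulsion \cite{sich} thus ends at the isotropic point $V=-1$.

\emph{Pump linearly polarised. Weak splitting and soliton molecules.---} In practice $V$ is small and competes with the pump. We therefore let $V$ and $\kappa$ both be of order $\eta$. The orbit is $\phi_\pm=\sqrt2e^{i\theta_\pm}\sech(\xi-\xi_\pm)$. Here $M=\mathrm{diag}(-1,-1,1,1)$, and $L_0$ has two negative eigenvalues.

Put $d=\xi_+-\xi_-$, $\vartheta=\theta_+-\theta_-$ and $F_\pm=\pi f_\pm/\sqrt8\ge0$. Evaluating the overlaps in Eq.~(\ref{MW}) gives
\begin{equation}
\frac W4=\sum_\pm(\gamma\theta_\pm-F_\pm\sin\theta_\pm)-\kappa I_1\cos\vartheta+2VI_2,
\label{W}
\end{equation}
where
\[
I_j=\int_0^\infty\frac{dt}{(y+\cosh t)^j},\qquad y=\cosh d.
\]
Explicitly, $I_1=d/\sinh d$ and $(y^2-1)I_2=yI_1-1$. Since $\partial_yI_j=-jI_{j+1}$,
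\[
\partial_dW=4I_2\sinh d\,[\kappa\cos\vartheta-Vm(d)],\qquad m=4I_3/I_2.
\]
The Cauchy-Schwarz inequality gives $\partial_ym=4(2I_3^2-3I_2I_4)/I_2^2<0$. Also $m\le4/(y+1)$, and at $d=0$ we have $I_2=1/3$, $I_3=2/15$. So $m$ decreases strictly from $8/5$ to $0$.

For $F_\pm=F>\gamma$ we take $\vartheta=0$, $F\cos\theta_\pm=\gamma$ and $F\sin\theta_\pm=-\Lambda$, where
\[
\Lambda=\sqrt{F^2-\gamma^2}=\gamma\sqrt{P/(2P_0)-1}.
\]
Phases and positions then decouple in $K$. For the common phase, relative phase and separation we obtain
\begin{equation}
z_1=-4\Lambda,\quad z_2=8\kappa I_1-4\Lambda,\quad z_3=-2\partial_d^2W.
\label{z}
\end{equation}

The linear soliton is the critical point $d=0$, where $I_1=1$ and $\partial_d^2W=\frac43(\kappa-\frac85V)$. The three modes belong to different classes under reflection and spin exchange. Proposition 2 gives stability for $16V/5<2\kappa<\Lambda$ and instability outside this interval. This proves Eq.~(\ref{window}), for either sign of $V$.

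The two edges have different origins. At the lower edge the splitting becomes too weak to hold the two spin components together. At the upper edge it overcomes the pump, which locks their relative phase.

For $V>0$ and $0<\Delta<16V\delta/5$ there is also exactly one $d>0$ with
\begin{equation}
m(d)=\frac{\Delta}{2V\delta}.
\label{sep}
\end{equation}
This critical point and its mirror image are $\sigma^+\sigma^-$ molecules. At any critical point with $d>0$,
\[
\partial_d^2W=4\kappa I_1b\cos\vartheta,\qquad b=\frac{I_1'(d)\,m'(d)}{I_1(d)\,m(d)}>0,
\]
so here $z_3<0$.

The molecule is invariant under reflection combined with spin exchange, which separates $z_2$ from $z_1$ and $z_3$. The last two modes have masses of opposite sign, so we must exclude a resonance between them. Differentiating the formula for $I_2$ gives
\begin{align*}
2(y^2-1)I_3&=3yI_2-I_1,\\
3(y^2-1)I_4&=5yI_3-2I_2.
\end{align*}
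Substituting into $bI_1=(y^2-1)(3I_2I_4/I_3-2I_3)$, we find
\begin{equation}
b=1-\frac{2I_2}{I_1}\Big(\frac{I_2}{I_3}-y\Big)<1,
\label{b}
\end{equation}
because $I_2>(y+1)I_3$. Hence $z_2<0$ implies $|z_3|<8\kappa I_1<|z_1|$, and there is no resonance. The molecule is stable if
\begin{equation}
\Delta\,\frac d{\sinh d}<\Gamma\sqrt{P/(2P_0)-1},
\label{mol}
\end{equation}
and unstable if the inequality is reversed.

To leading order the molecule has zero integrated CPD and linear polarisation degree $d/\sinh d$. At large $d$ its spatially integrated emission is therefore almost unpolarised in every pulse. It is a candidate, requiring no disorder, for the unpolarised emission observed in Ref.~\cite{sich}, and it resembles the double-hump state simulated there. We have not determined which writing pulses select it.

\emph{Dependence on CPD of pump.---} A pump with CPD $\rho_p$ has $|\mathcal E_\pm|^2=P(1\pm\rho_p)/2$. For $V>-1$ and $\kappa=O(\eta)$, Eq.~(\ref{P0}) shows that stable $\sigma^+$ and $\sigma^-$ solitons coexist when
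\begin{equation}
|\rho_p|<1-2P_0/P.
\label{cpd}
\end{equation}
Outside this range the potential $W$ of the minority soliton has no critical point. The window widens with power, in line with the numerical trend of Ref.~\cite{sich}.

A $\sigma^-$ soliton can nevertheless survive at $\rho_p=1$ as part of a molecule. For $F_-=0$ and $d>0$, the critical points of Eq.~(\ref{W}) satisfy
\begin{gather}
\kappa I_1\sin\vartheta=\gamma,\qquad\kappa\cos\vartheta=Vm(d),\label{feed}\\
F_+\cos\theta_+=2\gamma.\nonumber
\end{gather}
The pump compensates both losses, and the splitting passes half of the input to the $\sigma^-$ soliton. This requires $|\Delta|>2\Gamma$.

Choose $d>0$, $\kappa>0$ and $0<\vartheta<\pi/2$, and let Eq.~(\ref{feed}) define $\gamma>0$ and $V>0$. Take $\sin\theta_+<0$. As $F_+/\kappa\to\infty$, one eigenvalue $z_j$ is real, large and negative. The other two approach those of the $(\theta_-,d)$ block of $-M^{-1}K$. The separation has mass $1/2$, so this block is
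\[
4\kappa I_1\cos\vartheta\begin{pmatrix}1&r\\-2r&-2b\end{pmatrix},\qquad r=-\frac{I_1'}{I_1}\tan\vartheta.
\]
Its eigenvalues are negative and distinct exactly when
\begin{equation}
b>\tfrac12,\qquad b<r^2<b+\tfrac18(2b-1)^2.
\label{fed}
\end{equation}

As $d\to\infty$, the recurrences give $yI_2/I_1\to1$ and $yI_3/I_2\to1$, so $b\to1$ by Eq.~(\ref{b}). For every large $d$, an interval of $\vartheta$ therefore satisfies Eq.~(\ref{fed}). We fix $F_+/\kappa$ large and apply Proposition 2. Its conditions are open, so a purely $\sigma^+$ pump supports stable molecules on an open set of parameters with $V>0$. Their two spin populations are equal to leading order.

In conclusion, we have proved the existence and nonlinear stability of circular solitons, linear solitons and spin molecules in the pumped exciton-photon equations. The instability of linear solitons caused by inter-spin attraction is removed by a TE-TM splitting satisfying Eq.~(\ref{window}) or Eq.~(\ref{large}). The proofs are one-dimensional and give no numerical bounds on $\eta$ or $\varepsilon$, so their application to a particular sample is an extrapolation. With that reservation, $V=0.05$ places the lower edge of the window at $\Delta=0.16\,\delta$. Switching the pump between TE and TM reverses $\Delta$ and offers a direct test.

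\end{document}
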